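\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title{On the lifetime of fermions in double and curved thick $D$-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Massive fermions on a static thick brane, and all fermions with bounded
Yukawa mass on an expanding one, escape into the bulk. For the static double
domain walls, the light resonances are classified at strong coupling and
their lifetimes are obtained, prefactor included. The lifetimes grow faster
than any exponential of the coupling. For de Sitter walls with Hubble rate
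$H$ obeying the null energy condition, the largest lifetime allowed by a bulk
mass not exceeding $\mu$ is found exactly, at every coupling. For $\mu\gg H$
it is asymptotic to $e^{\pi\mu/H}/4\mu$. The bound holds for any number of
walls and flavors, and for time-dependent masses.
\end{abstract}

\maketitle

\section{Introduction}

Domain walls can trap chiral fermions \cite{RuS}, and a warped extra
dimension can trap gravity \cite{RS}. Thick branes \cite{Gremm} combine both
mechanisms, provided the fermion has a Yukawa coupling to the scalar which
builds the wall \cite{BG}.

The warping, however, makes the massive modes unstable. Their width was
computed for a thin wall with an added Dirac mass in \cite{DRT}, and
estimated for single thick walls, starting from a harmonic approximation, in
\cite{RPU,KK}. For walls with internal structure the resonances have been
studied numerically, see for instance \cite{Almeida,Liu,Zhu}.

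The static double walls of \cite{MPS} are the standard example. In \cite{MPT}
it was argued that they hold massive fermions of both chiralities better than
single walls do, but the tunneling rate was not calculated. The threshold for
the zero mode, and two resonances at one point of the parameter space, were
found in \cite{Liu}. Castillo-Felisola and Schmidt \cite{CS} added polynomial
couplings and a five-dimensional mass, and scanned the moduli space
numerically. They reported a metastable right-handed ground state and left
open how long it lives.

The same authors proposed a covariant localization condition for curved
branes. On de Sitter walls the usual Yukawa coupling gives no normalizable
zero mode \cite{MPT,SV}, although couplings which diverge at the horizon do
\cite{LiudS}. Escape rates from a thin de Sitter brane were calculated for
scalars in \cite{LS}. We know of no earlier bound on the fermion lifetime
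that is independent of the wall.

This paper determines the lifetime in both settings. Theorem~\ref{t1} answers
the question of \cite{MPT,CS} at strong coupling, for every double wall.
Theorem~\ref{t2} gives the optimal bound on curved walls at every coupling.

Section~\ref{s2} collects the equations of motion. The double walls are
treated in section~\ref{s3} and the curved ones in section~\ref{s4}.
Conventions are given in the appendix.

\section{Fermion Localization on Flat and Curved $D$-branes}\label{s2}

Consider the metric
\begin{equation}
ds^2=e^{2A(z)}\left(-dt^2+e^{2Ht}d\vec x^{\,2}+dz^2\right),
\quad z\in\mathbb R, \label{metric}
\end{equation}
where $H=0$ for a static wall, and a fermion $\Psi$ with position-dependent
mass $F$. In the model of \cite{CS} with odd bulk mass,
\begin{equation}
F=\lambda\PP(\phi)-M\sgn\phi . \label{F}
\end{equation}
Put $W=e^AF$ and $\Psi=e^{-2A-3Ht/2}\chi$, where $\chi=(\chi_1,\chi_2)$ is a
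pair of two-spinors. The Dirac equation is
\begin{equation}
\begin{split}
(\partial_t+\partial_z)\chi_1&=-W\chi_2-e^{-Ht}\vec\sigma\cdot\vec\nabla\chi_2,\\
(\partial_t-\partial_z)\chi_2&=\phantom{-}W\chi_1-e^{-Ht}\vec\sigma\cdot\vec\nabla\chi_1,
\end{split}\label{dirac}
\end{equation}
and it conserves $\|\chi\|^2=\int d^3x\,dz\,|\chi|^2$.

\subsection{Profile Equations}

For a mode at rest with time dependence $e^{-imt}$, the left- and
right-handed profiles $u=\chi_1+\chi_2$ and $v=i(\chi_1-\chi_2)$ obey
\begin{equation}
u'=-Wu+mv,\qquad v'=Wv-mu. \label{prof}
\end{equation}
The same equations follow from imposing the four-dimensional covariant Dirac
equation with mass $m$, whatever the value of $H$. They decouple into
Schr\"odinger equations with potentials $W^2\mp W'$.

For real $m$ the flux $\im(\bar uv)$ is constant. Two solutions, belonging to
$(W_1,m_1)$ and $(W_2,m_2)$, satisfy
\begin{multline}
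(u_1v_2-v_1u_2)'=(W_2-W_1)(u_1v_2+v_1u_2)\\
-(m_2-m_1)(u_1u_2+v_1v_2). \label{wr}
\end{multline}

A \emph{resonance} is a complex mass $m=\omega-i\gamma$ for which
(\ref{prof}) has a solution that is outgoing on both sides. Its lifetime is
$\tau=1/(2\gamma)$. If $W$ is odd, $(u(-z),-v(-z))$ is again a solution. The
resonances are then the zeros of $u(0)v(0)$, evaluated on the solution
outgoing at $+\infty$.

\subsection{Absence of Tachyons}

For bounded real $W$, (\ref{prof}) is the eigenvalue problem of a
self-adjoint Dirac operator, whose square is nonnegative. This is the
factorization noted in \cite{MPT,Liu}. It survives the addition of $M$, with
or without the sign function, if the delta function in $W'$ is kept. Hence
there are no tachyons, and the regions discarded on that ground in \cite{CS}
are admissible. What distinguishes them is the lifetime of their states.

\section{Double Domain Wall}\label{s3}

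In units of the asymptotic AdS curvature, the walls of \cite{MPS} have $H=0$
and
\begin{equation}
e^A=(1+z^{2s})^{-1/2s},\qquad \phi=\phi_0\arctan z^s,
\end{equation}
with $\phi_0=\sqrt{6s-3}/s$ and $s$ odd. The wall is double for $s\ge3$. Let
$\PP$ be an odd polynomial, positive on $(0,\pi\phi_0/2]$, with lowest term
$p\phi^k$. Define
\begin{equation}
\begin{gathered}
n=sk,\qquad \nu=\lambda\PP(\pi\phi_0/2)-M,\\
\ell=(\lambda p\phi_0^k)^{-1/(n+1)} .
\end{gathered}
\end{equation}

From $z>0$, $W$ continues to an analytic function of $1/z$ in $|z|\ge2$.
Uniformly for large $\lambda$,
\begin{equation}
W=\frac{\nu}{z}\left(1+O(z^{-s})\right). \label{far}
\end{equation}
The zero mode $u_0=\exp(-\int_0^zW)$ is thus normalizable exactly when
$\nu>1/2$, as found in \cite{Liu} for the linear coupling.

For $|\arg m|<\pi/4$, the theory of irregular singular points
\cite[Sec.~12]{Wasow} gives a solution
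\begin{equation}
\psi_{\rm out}=e^{imz}\left[(1,i)+O(1/z)\right],
\quad 0\le\arg z\le\tfrac\pi4. \label{out}
\end{equation}
No power of $z$ appears because $W$ is off-diagonal in the basis $(1,\pm i)$.
This is the outgoing solution. Up to a factor, it is the only one that decays
on the ray $\arg z=\pi/4$.

Near the wall put $\hat W(x)=\ell W(\ell x)$. For fixed $R$ and
$0<x\le R/\ell$,
\begin{equation}
\hat W=x^n+O\left(\ell^{2s}x^{n+2s}+|M|\ell\right). \label{near}
\end{equation}
Moreover $\hat W'\to nx^{n-1}$ locally uniformly, and for large $\lambda$
\begin{equation}
\hat W\ge cx^n,\quad |\hat W'|\le Cx^{n-1}\quad(1\le x\le R/\ell).
\label{near2}
\end{equation}

\subsection{Masses and Lifetimes}

Let $0<\epsilon_1<\epsilon_2<\dots$ be the square roots of the eigenvalues of
$-\partial_x^2+x^{2n}+nx^{n-1}$ on the line. Call the real normalized
eigenfunctions $V_j$, and set $U_j=(x^nV_j-V_j')/\epsilon_j$. Then
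$(U_j,V_j)$ solves (\ref{prof}) with $W=x^n$ and $m=\epsilon_j$, and
$\int_0^\infty(U_j^2+V_j^2)\,dx=1$.

With $q_j=\sqrt{(x^{2n}-\epsilon_j^2)_+}$, define $C_j$, and for $n\ge3$ also
$B_j$, by
\begin{equation}
U_j\simeq C_je^{-\int_0^xq_j}\simeq B_je^{-x^{n+1}/(n+1)},
\quad x\to\infty .
\end{equation}
These numbers depend only on $n$ and $j$. Finally, let
\begin{equation}
\begin{split}
S(\omega)&=\int_0^\infty\sqrt{(W^2-\omega^2)_+}\,dz,\\
J&=\lim_{Z\to\infty}\Big(\int_0^ZW\,dz-\nu\ln Z\Big).
\end{split}
\end{equation}

\begin{thm}\label{t1}
Fix $s$, $\PP$, $M$, and a number $E>0$ different from all $\epsilon_j$. For
large $\lambda$, the resonances with $0<|m|\le E/\ell$ and
$|\arg m|\le\pi/16$ are simple, and there is exactly one,
$m_j=\omega_j-i/(2\tau_j)$, for each $\epsilon_j<E$. As $\lambda\to\infty$,
\begin{align}
\ell m_j&=\epsilon_j+O(\ell^{2s}+|M|\ell), \label{mass}\\
\tau_j^{-1}&\simeq C_j^2\,\ell^{-1}e^{-2S(\omega_j)}, \label{width}\\
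\ln\tau_j&=\frac{2n}{n+1}\,\nu\ln\nu+O(\nu). \label{log}
\end{align}
For the double walls, $s\ge3$,
\begin{equation}
\frac1{\tau_j}\simeq\frac{B_j^2}{\ell}
\left(\frac{e\,\omega_j}{2\nu}\right)^{2\nu}e^{-2J}. \label{explicit}
\end{equation}
\end{thm}

Each resonance is a Dirac fermion. The level $j=1$, for which $V_1$ is even
and nodeless, is the right-handed ground state of \cite{CS}.

The known width formulas for the bottom of a well \cite{HS,FLM} assume a
nondegenerate minimum inside a barrier of fixed extent. Here the minimum is
degenerate for $n>1$, and the outer edge of the barrier, $z\approx\nu/\omega_j$,
recedes to infinity. The proof occupies the next four subsections. It uses
the classical method of progressive paths \cite[Ch.~6]{Olver} to go around
the outer turning point.

\subsection{The Outgoing Solution}

Write $m=\epsilon/\ell$, with $\epsilon$ in
$\Sigma=\{0<|\epsilon|\le E,\ |\arg\epsilon|\le\pi/16\}$. All estimates below
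are uniform in $\Sigma$ for large $\lambda$.

By (\ref{far}) one can fix $R$ so that, for $|z|\ge R$, $W$ is one-to-one,
$|\arg(zW)|\le\pi/16$ and $\frac12\le|zW/\nu|\le2$. By (\ref{near2}) one can
then fix $X\ge1$ so that $|m|\le W/2$ on $[X\ell,R]$.

Let the path $\CC$ follow the real axis from $X\ell$ to $R$, continue in the
direction $e^{i\pi/3}$ until it meets the ray $\arg z=\pi/4$, and then follow
that ray. Let $Q=\sqrt{W^2-m^2}$, continued from the principal value at
$X\ell$. Along $\CC$,
\begin{equation}
\re(Q\,dz)\ge c|Q\,dz|,\qquad |Q|^2\ge c(|W|^2+|m|^2). \label{prog}
\end{equation}
On the real piece this follows from $|m|\le W/2$. On the slanted segment
$m/W\to0$ and $|\arg(W\,dz)|\le\pi/3+\pi/16$. On the ray,
$(Qe^{i\pi/4})^2$ is the sum of $iW^2$ and $-im^2$, whose arguments lie in
$[-\pi/8,\pi/8]$ and $[-5\pi/8,-3\pi/8]$. Both terms are in a sector of
opening $3\pi/4$, which gives (\ref{prog}). It also shows that $Q\to-im$ at
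infinity.

Define $\theta$ continuously by $\cosh\theta=W/Q$ and $\sinh\theta=m/Q$,
starting from the principal value. The vectors
\[
e_1=(\cosh\tfrac\theta2,\sinh\tfrac\theta2),\qquad
e_2=(\sinh\tfrac\theta2,\cosh\tfrac\theta2)
\]
are bounded eigenvectors of the matrix in (\ref{prof}), with eigenvalues $-Q$
and $Q$. Substitution shows that
\begin{equation}
\hat\psi=(\hat u,\hat v)=e^{-\int_{X\ell}^zQ}\,(a_1e_1+a_2e_2)
\label{ansatz}
\end{equation}
solves (\ref{prof}) if
\begin{equation}
\begin{split}
a_1(z)&=1+\tfrac12\int_z^\infty a_2\,\theta'\,dy,\\
a_2(z)&=\tfrac12\int_z^\infty e^{-2\int_z^yQ}a_1\,\theta'\,dy,
\end{split}\label{volt}
\end{equation}
where the integrals run along $\CC$.

Now $\theta'=-mW'/Q^2$. Use (\ref{near2}) on the real piece, and
$|W'|\le C|W|^2/\nu$ on the rest. This gives $\int_\CC|\theta'dz|\le C$ and,
at all points of $\CC$ beyond $\ell x$, with $X\le x\le R/\ell$,
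\[
|\theta'/Q|\le C\delta(x),\qquad \delta(x)=x^{-2n-1}+\nu^{-1}.
\]
The iteration of (\ref{volt}) therefore converges. The result is analytic in
$\epsilon$, with $|a_1|+|a_2|\le\exp(\frac12\int_\CC|\theta'dz|)$. Inserting
this bound and (\ref{prog}) in the second equation, and then using the first,
\begin{equation}
|a_1-1|+|a_2|\le C\delta(x)\quad\text{beyond }\ell x. \label{err}
\end{equation}
In particular $\hat\psi$ is uniformly bounded on $\CC$. By the differential
equation it is also bounded on $[0,X\ell]$.

At infinity $e_1\to\pm(1,i)/\sqrt2$. Comparison with (\ref{out}) gives
\[
\hat\psi=\pm\tfrac1{\sqrt2}
\exp\Big[-imX\ell-\int_\CC(Q+im)\,dz\Big]\psi_{\rm out}.
\]
Let $m$ be real. Since $W$ is one-to-one in $|z|\ge R$, the only zero of $Q$
with $|z|\ge R$ and $0\le\arg z\le\pi/4$ is the real turning point $z_*$.
Since $Q+im=O(z^{-2})$, the path can be pushed down to the real axis, where
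$Q+im$ is imaginary beyond $z_*$. The flux of $\psi_{\rm out}$ is one, so
\begin{equation}
\im(\bar{\hat u}\hat v)=\tfrac12\exp\Big(-2\int_{X\ell}^{z_*}Q\,dz\Big)
\quad(m\text{ real}). \label{flux}
\end{equation}
This relation is exact.

\subsection{Position of the Resonances}

The same construction for $W=x^n$ on $[X,\infty)$ gives a decaying solution
$(U,V)(x;\epsilon)$. It is analytic in $|\epsilon|\le E$ and obeys
(\ref{err}) without the term $\nu^{-1}$. This also shows that $C_j$ exists
and is not zero.

To compare the two solutions, take $X'>X$. At $x=X'$ their coefficients
$(a_1,a_2)$ differ by at most $C\delta(X')$. The backward evolution of the
coefficients from $X'$ to $X$ has norm at most
$\exp(\frac12\int|\theta'dz|)\le C$, and on $[X,X']$ the two systems approach
each other. Letting $\lambda\to\infty$ and then $X'\to\infty$ gives
convergence at $x=X$. Hence
\begin{equation}
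\hat\psi(\ell x)\to(U,V)(x;\epsilon), \label{conv}
\end{equation}
uniformly for bounded $x\ge0$ and $\epsilon\in\Sigma$.

The product $UV$ vanishes at $x=0$ exactly when $(U,V)$ extends by parity to
a normalizable solution on the line. This happens for $\epsilon=0$ and
$\epsilon=\pm\epsilon_j$. Near $\epsilon_j$ put $r_\infty=V(0)/U(0)$ if
$V_j(0)=0$, and $r_\infty=-U(0)/V(0)$ otherwise. Define $r$ from $\hat\psi$
in the same way. By (\ref{wr}),
\begin{equation}
r_\infty'(\epsilon_j)=
\frac{\int_0^\infty(U^2+V^2)\,dx}{U(0)^2+V(0)^2}>0. \label{slope}
\end{equation}
By Hurwitz's theorem, $r$ has exactly one zero $\ell m_j$ near $\epsilon_j$.
It is simple and tends to $\epsilon_j$. Any other resonance in $\Sigma$ would
have to tend to $\epsilon=0$.

To exclude this, apply (\ref{wr}) to $(u_0,0)$ and $\hat\psi$ on
$[0,X\ell]\cup\CC$. The result is
\[
\frac{\hat v(0)}{\epsilon}=\frac1\ell\int u_0\hat u\,dz
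\to\int_0^\infty e^{-x^{n+1}/(n+1)}U(x;\epsilon)\,dx .
\]
The convergence is uniform in $\Sigma$, because $\hat u$ is bounded and
$|u_0|\le C\exp(-c\int|W\,dz|)$ along $\CC$. Since $U(x;0)$ is a nonzero
multiple of $e^{-x^{n+1}/(n+1)}$, neither $\hat v(0)$ nor $\hat u(0)$
vanishes for small $\epsilon\in\Sigma$.

Finally, apply (\ref{wr}) to $(U_j,V_j)$ and the resonant solution on
$0\le x\le R/\ell$. The boundary term vanishes at $0$ and is exponentially
small at $R/\ell$. By (\ref{near}), the term containing $\hat W-x^n$ is
$O(\ell^{2s}+|M|\ell)$. The coefficient of $\ell m_j-\epsilon_j$ has a
nonzero limit, by (\ref{conv}) and dominated convergence. This proves
(\ref{mass}).

\subsection{Width of the Resonances}

Since $r(\ell m_j)=0$ and $r'\to r_\infty'$ near $\epsilon_j$, integration
from $\ell m_j$ to the real point $\ell\omega_j$ gives
\[
r(\ell\omega_j)=\frac{i\ell}{2\tau_j}
\left[r_\infty'(\epsilon_j)+o(1)\right].
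\]
At that point $\im r$ is the flux (\ref{flux}), divided by the squared
modulus of the denominator of $r$. With (\ref{slope}) this yields
\[
\frac{\ell}{\tau_j}\int_0^\infty(U^2+V^2)\,dx\simeq
\exp\Big(-2\int_{X\ell}^{z_*}Q\,dz\Big).
\]
By the normalization (\ref{ansatz}), the integral on the left is
$C_j^{-2}\exp(2\int_0^Xq_j)$. The part of $S(\omega_j)$ coming from
$[0,X\ell]$ tends to $\int_0^Xq_j$. This proves (\ref{width}).

\subsection{The Barrier Integral}

Let $s\ge3$ and $\omega=\omega_j$. In the variable $x$, the integrand below
is bounded by $C\min(1,x^{-n})$, so
\begin{multline*}
\int_0^R\Big[W-\sqrt{(W^2-\omega^2)_+}\Big]dz\\
\to K_j=\int_0^\infty(x^n-q_j)\,dx .
\end{multline*}
Note that $B_j=C_je^{K_j}$.

For $z\ge R$ invert $y=W(z)$. By (\ref{far}), $z=\nu/y+\zeta(y)$ with
$\zeta=O((y/\nu)^{s-1})$. Put $Y=W(R)$, which is of order $\nu$. Integration
by parts gives
\begin{align*}
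\int_R^{z_*}Q\,dz
&=\int_\omega^Y\Big(\frac\nu y+\zeta-R\Big)\frac{y\,dy}{\sqrt{y^2-\omega^2}}\\
&=\nu\ln\frac{2Y}{\omega}-RY+\int_0^Y\zeta\,dy+O(\omega^2/\nu),\\
J-\int_0^RW\,dz&=\nu\ln\frac{eY}{\nu}-RY+\int_0^Y\zeta\,dy .
\end{align*}
Since $\omega^2/\nu=O(\ell^{n-1})\to0$, it follows that
\begin{equation}
S(\omega_j)=\nu\ln\frac{2\nu}{e\,\omega_j}+J-K_j+o(1), \label{S}
\end{equation}
which proves (\ref{explicit}).

For $s=1$ the function $\zeta$ is bounded, and the same integrals give
$S=\nu\ln(\nu/\omega_j)+O(\nu)$. For $s\ge3$ this follows from (\ref{S}),
because $J=O(\nu)$. As $\omega_j$ is of order $\nu^{1/(n+1)}$, (\ref{log})
holds for all $s$. \qed

\subsection{Particular Couplings}

\subsubsection{Linear Coupling}

Let $\PP=\phi$ and $M=0$, so that $n=s$, $\nu=\pi\lambda\phi_0/2$ and
$\ell=(\pi/2\nu)^{1/(s+1)}$. For $s\ge3$ one has $\nu\ell^{2s}\to0$. By
(\ref{mass}), $\omega_j$ may then be replaced by $\epsilon_j/\ell$ even under
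the power $2\nu$. Thus
\begin{equation}
\frac1{\tau_j}\simeq\frac{B_j^2}{\ell}
\left(\frac{\epsilon_j\,e^{1-I_s}}{2\nu\ell}\right)^{2\nu},
\end{equation}
where
\[
I_s=\int_0^\infty\left[\frac{2\arctan z^s}{\pi(1+z^{2s})^{1/2s}}
-\frac1{1+z}\right]dz .
\]
For $s=1$ the $U_j$ are Hermite functions, and (\ref{width}) holds with
$\epsilon_j^2=2j$ and $C_j^2=j^je^{-j}/(\sqrt\pi\,j!)$.

At equal large $\nu$, (\ref{log}) shows that the lifetime increases with $s$,
in line with the expectation of \cite{MPT}. At equal Yukawa constant the
comparison is different:
\begin{equation}
\ln\tau_j=\frac{\pi\sqrt{6s-3}}{s+1}\,\lambda\ln\lambda+O(\lambda).
\end{equation}
Among odd $s$ the coefficient is largest at $s=3$. It takes the same value at
$s=1$ and $s=5$, and decreases afterwards. So for large $\lambda$, each wall
with $s\ge7$ is a worse trap than the single wall.

\subsubsection{Cubic and Higher Couplings}

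For $\PP=\phi^k$ the coefficient in (\ref{log}) is $2sk/(sk+1)$. For a
general polynomial only the lowest power enters it. At equal large $\nu$, the
cubic and fifth-power couplings of \cite{CS} therefore give longer lifetimes
than the linear one.

\section{Curved Domain Walls}\label{s4}

Now let $H>0$. Assume that the warp factor has a maximum, and choose
coordinates in which it is $A(0)=0$. Then $H$ is the Hubble rate measured on
the wall. With $b=e^{-A}$, the null energy condition reads
\begin{equation}
b''\ge H^2b, \label{nec}
\end{equation}
in the sense of measures if thin branes are present. Since $b(0)=1$ and
$b'(0^+)\ge0$, variation of constants gives $b\ge\cosh Hz$ for $z>0$. The
same argument applies for $z<0$. Therefore $|F|\le\mu$ implies
\begin{equation}
|W|\le w_*(z)=\frac{\mu}{\cosh Hz}. \label{env}
\end{equation}

No reflection symmetry is assumed in this section. The mass $F(t,z)$ may
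depend on time, and it may be a Hermitian matrix in flavor space, with $|F|$
its operator norm. Let $\|\chi\|_L^2$ be the probability in the slab
$|z|\le L$, and put $\kappa=\mu/H$.

\begin{thm}\label{t2}
Let $\gamma_*$ be the unique root in $(0,H/2)$ of
\begin{equation}
\sum_{j=0}^\infty(-1)^j\arctan\frac{\mu}{(j+\frac12)H-\gamma_*}=\frac\pi4 .
\label{root}
\end{equation}
Suppose that the wall obeys (\ref{nec}) and that $|F|\le\mu$. Then every
solution of (\ref{dirac}) whose initial value $\chi_0$ is supported in
$|z|\le L$ satisfies, for all $t\ge0$,
\begin{equation}
\|\chi(t)\|_L\le\frac{e^{HL-\gamma_*t}}{\tanh\kappa}
\left(\|\chi_0\|+\frac{2\|\vec\nabla\chi_0\|}{H-2\gamma_*}\right).
\label{bound}
\end{equation}
The rate $\gamma_*$ is optimal. It is attained in five-dimensional de Sitter
space with $F=\mu\sgn z$, and approached by smooth scalar walls with smooth
Yukawa functions. Its limiting forms are
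\begin{equation}
\gamma_*=\begin{cases}
2\mu\,e^{-\pi\mu/H}\left[1+O(\kappa^{-2})\right],&\kappa\to\infty,\\
H/2-\mu+O(\mu\kappa),&\kappa\to0 .
\end{cases}\label{limits}
\end{equation}
\end{thm}

The proof uses a weighted norm. Diagonal weights obtained from a Riccati
equation are a known tool in the control of hyperbolic systems on an interval
\cite{BC}. Here the weight is taken from the slowest mode itself, so that
nothing is lost in the rate.

It is convenient to work with a general envelope $w\ge0$. It is assumed even
and piecewise continuous, with $w\le Ce^{-H|z|}$ everywhere and
$w\ge ce^{-H|z|}$ for large $|z|$.

\subsection{The Slowest Mode}

Take $W=w$ on $z\ge0$, and $m=-i\gamma$ with $0\le\gamma<H/2$. The outgoing
solution at rest is $\chi_1=e^{\gamma z}f$, $\chi_2=e^{-\gamma z}g$, where
\begin{equation}
f=1+\int_z^\infty we^{-2\gamma y}g\,dy,\quad
g=\int_z^\infty we^{2\gamma y}f\,dy. \label{fg}
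\end{equation}
The iteration converges to positive functions, continuous in $\gamma$. The
ratio $\rho=\chi_2/\chi_1$ is $O(e^{-Hz})$ and satisfies
\begin{equation}
\rho'=-2\gamma\rho-w(1-\rho^2). \label{ric}
\end{equation}

\begin{lem}
There is exactly one $\gamma=\gamma[w]\in(0,H/2)$ with $\rho(0)=1$. For this
value, $\tanh\int_z^\infty w\le\rho(z)<1$ for all $z>0$.
\end{lem}

\begin{proof}
The function $\tilde\rho=g/f=e^{2\gamma z}\rho$ vanishes at infinity and
obeys
\[
\tilde\rho\,'=-w\left(e^{2\gamma z}-e^{-2\gamma z}\tilde\rho^{\,2}\right).
\]
The right side decreases with $\gamma$, so $\rho(0)=\tilde\rho(0)$ increases
strictly with $\gamma$. At $\gamma=0$ it equals $\tanh\int_0^\infty w<1$.

Suppose that $\gamma>0$ and $\rho(0)\le1$. By (\ref{ric}), $\rho'<0$ wherever
$\rho=1$, so $\rho<1$ for $z>0$. Then $\tilde\rho$ is nonincreasing, whence
$\tilde\rho\le1$ and
\[
1\ge\tilde\rho(0)\ge2\int_0^\infty w\sinh(2\gamma z)\,dz .
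\]
The integral diverges as $\gamma\to H/2$. Hence $\rho(0)$ crosses $1$, and it
does so once. The lower bound on $\rho$ follows from
$(\operatorname{artanh}\rho)'\le-w$.
\end{proof}

From now on $\gamma=\gamma[w]$. Extend the solution to $z<0$ by
$\chi_{1,2}(z)=\chi_{2,1}(-z)$, and call it $\chi^\star$. It is continuous
because $\rho(0)=1$. Thus $e^{-\gamma t}\chi^\star$ solves (\ref{dirac}) with
$W=w\sgn z$. This decaying mode takes the place of the chiral zero mode.

\subsection{Decay of Arbitrary States}

Let $h=\chi_2^\star/\chi_1^\star$. It equals $\rho(z)$ for $z\ge0$ and
$1/\rho(-z)$ for $z<0$. By (\ref{ric}) and the lemma,
\begin{equation}
h'=-2\gamma h-w|1-h^2|,\qquad h^{\pm1}\le\Lambda e^{H|z|}, \label{h}
\end{equation}
for some constant $\Lambda$. For $w=w_*$ one has
$\rho\ge\tanh(\kappa e^{-Hz})\ge e^{-Hz}\tanh\kappa$, so one may take
$\Lambda=\coth\kappa$. Define
\begin{equation}
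\EE[\chi]=\int\left(h|\chi_1|^2+h^{-1}|\chi_2|^2\right)d^3x\,dz .
\end{equation}

First omit the gradient terms in (\ref{dirac}), and take data of bounded
support in $z$. Integration by parts gives
\[
\dot\EE=\int\Big[h'|\chi_1|^2+\frac{h'}{h^2}|\chi_2|^2
+2\,\frac{1-h^2}{h}\re\chi_1^\dagger W\chi_2\Big].
\]
Put $\tilde\chi_2=\chi_2/h$, and note that $1-h^2$ has the sign of $z$. Then
(\ref{h}) yields
\begin{multline}
\dot\EE+2\gamma\EE=-\int|1-h^2|\Big[w\left(|\chi_1|^2+|\tilde\chi_2|^2\right)\\
-2\sgn(z)\re\chi_1^\dagger W\tilde\chi_2\Big]. \label{diss}
\end{multline}
The bracket is nonnegative whenever $|W(t,z)|\le w(z)$. So this reduced
evolution contracts the norm $\EE^{1/2}$ by $e^{-\gamma(t-t')}$ between times
$t'$ and $t$. By density this extends to all data with finite $\EE$.

Now treat the gradient terms as a source. The full solution is supported in
$|z|\le L+t$. Also $\|\vec\nabla\chi\|$ is conserved, since $\vec\nabla$
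commutes with (\ref{dirac}). By (\ref{h}), the source at time $t'$ has
weighted norm at most
\[
\Lambda^{1/2}e^{H(L+t')/2}e^{-Ht'}\|\vec\nabla\chi_0\| .
\]
Since $\gamma<H/2$, Duhamel's formula gives
\begin{equation}
\EE^{1/2}(t)\le\Lambda^{1/2}e^{HL/2-\gamma t}
\left(\|\chi_0\|+\frac{2\|\vec\nabla\chi_0\|}{H-2\gamma}\right). \label{duh}
\end{equation}
Finally $\|\chi\|_L^2\le\Lambda e^{HL}\EE$. In view of (\ref{env}), this
proves (\ref{bound}) with the rate $\gamma[w_*]$.

\subsection{Optimality}

Let $W=w\sgn z$. The weighted density of $\chi^\star$ is
$O(e^{-(H-2\gamma)|z|})$, so it is integrable. Take
$\chi_0=\chi^\star(z)\eta(\vec x)$ for $|z|\le L$ and zero elsewhere, with
$\eta$ a normalized two-spinor wave packet.

Apply the contraction to the discarded tail, and estimate the gradient terms
as above. This gives
\begin{multline*}
\EE^{1/2}\left[\chi(t)-e^{-\gamma t}\chi^\star\eta\right]\\
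\le e^{-\gamma t}\left(Ce^{-(H/2-\gamma)L}+C_L\|\vec\nabla\eta\|\right).
\end{multline*}
Choose $L$ large, and then $\|\vec\nabla\eta\|$ small. Restriction to the
fixed slab $|z|\le1/H$ gives $\|\chi(t)\|_L\ge ce^{-\gamma t}$ for all
$t\ge0$. Thus $\gamma[w]$ is the exact escape rate for $W=w\sgn z$. The case
$w=w_*$ is de Sitter space, $e^A=1/\cosh Hz$, with $F=\mu\sgn z$.

For smooth examples take the walls \cite{Goetz,MPT}
\begin{align*}
e^A&=\cosh^{-d}(Hz/d),\\
\phi&=\sqrt{3d(1-d)}\,\arctan\sinh(Hz/d),
\end{align*}
with $0<d<1$, and let $F=\mu\tanh[\phi/(1-d)]$. As $d\to1$, the functions
$w=|W|\le w_*$ tend to $w_*$ for $z\ne0$. By dominated convergence in
(\ref{fg}), $\rho(0)$ converges at each fixed $\gamma<H/2$. Its strict
monotonicity then gives $\gamma[w]\to\gamma[w_*]$.

\begin{rem}
For one flavor and a static $W$ with $|W|\le w$, any resonant solution with
$-\im m<H/2$ has integrable weighted density, by the analogue of (\ref{fg}).
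So (\ref{diss}) applies to it. It shows that $-\im m\ge\gamma[w]$, and that
equality requires $|W|=w$ almost everywhere. Hence de Sitter space is the
only geometry with a resonance that saturates the bound.
\end{rem}

\subsection{The Optimal Rate}

It remains to compute $\gamma[w_*]$. Put $x=(1-\tanh Hz)/2$ and
$\beta=1/2-\gamma/H$. Equations (\ref{fg}) become
\begin{gather*}
g=\kappa^{-1}x^\beta(1-x)^{1-\beta}f_x,\\
x(1-x)f_{xx}+(\beta-x)f_x=\kappa^2f,
\end{gather*}
with $f=1$ and $g=0$ at $x=0$. Hence $f={}_2F_1(i\kappa,-i\kappa;\beta;x)$.
Comparing power series,
\[
f+i\kappa^{-1}xf_x={}_2F_1(i\kappa,1-i\kappa;\beta;x).
\]
At the wall, $x=1/2$, the left side is $f+ig$. Bailey's sum
\cite[Eq.~15.4.30]{DLMF} evaluates the right side:
\[
f+ig=\frac{2^{1-\beta}\sqrt\pi\,\Gamma(\beta)}
{\Gamma\left(\frac{\beta+i\kappa}2\right)
\Gamma\left(\frac{\beta+1-i\kappa}2\right)} .
\]
So $\rho(0)=\tan\Theta$, where $\Theta$ is the argument of this number.
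Euler's product for the Gamma function gives
\begin{equation}
\Theta=\sum_{j=0}^\infty(-1)^j\arctan\frac{\kappa}{\beta+j}
\in\left(0,\frac\pi2\right).
\end{equation}
The condition $\rho(0)=1$ is therefore (\ref{root}), and
$\gamma[w_*]=\gamma_*$.

At $\gamma=0$ one has $\rho(0)=\tanh(\pi\kappa/2)$, that is,
$\Theta=\pi/4-\arctan e^{-\pi\kappa}$. Differentiating the series and summing
under a Laplace integral,
\[
H\frac{\partial\Theta}{\partial\gamma}
=\int_0^\infty\frac{e^{\gamma y/H}\sin\kappa y}{2\cosh(y/2)}\,dy
=\frac1{2\kappa}+O(\kappa^{-3}).
\]
The last step is repeated integration by parts, and is uniform for
$0\le\gamma\le H/4$. This gives the first line of (\ref{limits}). The second
follows from $\Theta=\arctan(\kappa/\beta)+O(\kappa)$. \qed

\section{Discussion and Conclusion}

The moduli space of the double walls has no tachyonic region. At strong
coupling its light massive states are Dirac resonances, with masses fixed by
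the oscillator $W=x^{sk}$ and lifetimes given by (\ref{explicit}). The power
$\omega^{2\nu}$ comes from the AdS tail, as for the thin wall of \cite{DRT}.
The structure of the wall enters through $\ell$, $J$ and $B_j$.

In particular, the right-handed ground state of \cite{CS} has
$\ln\tau\simeq\frac{2sk}{sk+1}\nu\ln\nu$. Theorem~\ref{t1} is asymptotic at
fixed level. It gives no numerical error bound at moderate coupling, and does
not cover levels near the top of the barrier.

On expanding walls the covariant condition can only give localization for a
finite time. The largest possible lifetime is $1/(2\gamma_*)$. In e-folds of
expansion on the wall it is
\begin{equation}
\frac{H}{2\gamma_*}\simeq\frac{H}{4\mu}\,e^{\pi\mu/H}\qquad(\mu\gg H),
\end{equation}
and it tends to a single e-fold for $\mu\ll H$. Splitting the wall, adding
positive-tension branes, mixing flavors, or modulating the mass in $z$ or $t$
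cannot increase it.

The bound concerns a test fermion with a Yukawa-type mass on the background
(\ref{metric}). Within this setting, a longer confinement requires a larger
bulk mass somewhere, or a violation of (\ref{nec}). Whether a similar bound
holds for general Friedmann walls is left open.

\appendix

\section{Conventions and Notations}

The signature is mostly positive and $8\pi G_5=1$. Primes denote derivatives
with respect to the argument, $\vec\nabla$ acts on $\vec x$ only, and
$y_+=\max(y,0)$. The sign $\simeq$ means that the ratio of the two sides
tends to one. The letters $c$ and $C$, without the index $j$, denote positive
constants which may change from line to line. In section~\ref{s3} they do not
depend on $\lambda$ or on $\epsilon\in\Sigma$.

The factor $e^{-2A-3Ht/2}$ removes the spin connection from the Dirac
equation, leaving
\[
i\partial_t\chi=\left(-i\alpha^z\partial_z
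-ie^{-Ht}\vec\alpha\cdot\vec\nabla+\alpha^0W\right)\chi .
\]
Equation (\ref{dirac}) corresponds to the anticommuting Hermitian matrices
\[
\alpha^z=\sigma_3\otimes1,\quad \alpha^0=\sigma_2\otimes1,\quad
\vec\alpha=\sigma_1\otimes\vec\sigma .
\]
The four-dimensional chirality is $\sigma_1\otimes1$ up to a sign, and
$F\to-F$ exchanges the two chiralities. The component $u$ is called
left-handed.

For the null vector $N=\partial_t+\partial_z$, the metric (\ref{metric})
gives
\[
G_{IJ}N^IN^J=3(A'^2-A''-H^2)=3\left(b''/b-H^2\right).
\]
For a canonical scalar this equals $\phi'^2$, so (\ref{nec}) holds
automatically.

\begin{thebibliography}{99}

\bibitem{RuS} V.~A. Rubakov and M.~E. Shaposhnikov,
Phys. Lett. B {\bf 125}, 136 (1983).

\bibitem{RS} L.~Randall and R.~Sundrum,
Phys. Rev. Lett. {\bf 83}, 4690 (1999).

\bibitem{Gremm} M.~Gremm, Phys. Lett. B {\bf 478}, 434 (2000).

\bibitem{BG} B.~Bajc and G.~Gabadadze, Phys. Lett. B {\bf 474}, 282 (2000).

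\bibitem{DRT} S.~L. Dubovsky, V.~A. Rubakov and P.~G. Tinyakov,
Phys. Rev. D {\bf 62}, 105011 (2000).

\bibitem{RPU} C.~Ringeval, P.~Peter and J.-P. Uzan,
Phys. Rev. D {\bf 65}, 044016 (2002).

\bibitem{KK} R.~Koley and S.~Kar, Class. Quant. Grav. {\bf 22}, 753 (2005).

\bibitem{Almeida} C.~A.~S. Almeida et al.,
{\em Fermion localization and resonances on two-field thick branes},
arXiv:0901.3543.

\bibitem{Liu} Y.-X. Liu, C.-E. Fu, L.~Zhao and Y.-S. Duan,
Phys. Rev. D {\bf 80}, 065020 (2009).

\bibitem{Zhu} C.-C. Zhu et al.,
{\em Evolution of fermion resonance in thick brane}, arXiv:2304.04479.

\bibitem{MPS} A.~Melfo, N.~Pantoja and A.~Skirzewski,
Phys. Rev. D {\bf 67}, 105003 (2003).

\bibitem{MPT} A.~Melfo, N.~Pantoja and J.~D. Tempo,
Phys. Rev. D {\bf 73}, 044033 (2006).

\bibitem{CS} O.~Castillo-Felisola and I.~Schmidt,
{\em On the localization of fermions in double thick $D$-branes},
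arXiv:1008.1281.

\bibitem{SV} T.~R. Slatyer and R.~R. Volkas, arXiv:hep-ph/0609003.

\bibitem{LiudS} Y.-X. Liu, Z.-H. Zhao, S.-W. Wei and Y.-S. Duan,
JCAP {\bf 02}, 003 (2009).

\bibitem{LS} D.~Langlois and M.~Sasaki,
{\em Massive scalar states localized on a de Sitter brane},
arXiv:hep-th/0302069.

\bibitem{Wasow} W.~Wasow,
{\em Asymptotic Expansions for Ordinary Differential Equations}
(Interscience, 1965).

\bibitem{HS} B.~Helffer and J.~Sj\"ostrand,
{\em R\'esonances en limite semi-classique},
M\'em. Soc. Math. France {\bf 24--25} (1986).

\bibitem{FLM} S.~Fujii\'e, A.~Lahmar-Benbernou and A.~Martinez,
J. Math. Soc. Japan {\bf 63}, 1 (2011).

\bibitem{Olver} F.~W.~J. Olver,
{\em Asymptotics and Special Functions} (Academic Press, 1974).

\bibitem{BC} G.~Bastin and J.-M. Coron,
Systems Control Lett. {\bf 60}, 900 (2011).

\bibitem{Goetz} G.~Goetz, J. Math. Phys. {\bf 31}, 2683 (1990).

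\bibitem{DLMF} {\em NIST Digital Library of Mathematical Functions},
{\tt https://dlmf.nist.gov}.

\end{thebibliography}

\end{document}
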